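\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ra}{\rightarrow}
\newcommand{\blank}{\mathord{\hspace{1pt}\text{--}\hspace{1pt}}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\unit}{\mathsf{tt}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\unzip}{\mathsf{unzip}}
\newcommand{\Subtype}{\mathsf{Subtype}}
\newcommand{\syn}{\mathsf{syn}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\p}{\mathsf{p}}
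\newcommand{\q}{\mathsf{q}}
\newcommand{\ext}{\triangleright}
\newcommand{\emptycon}{\mathord{\bullet}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Refl}{\mathsf{Refl}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\Pie}{\Pi^{\mathsf{ext}}}
\newcommand{\appe}{\mathsf{app^{ext}}}
\newcommand{\lame}{\mathsf{lam^{ext}}}
\newcommand{\Piinf}{\Pi^{\mathsf{inf}}}
\newcommand{\appinf}{\mathsf{app^{inf}}}
\newcommand{\laminf}{\mathsf{lam^{inf}}}
\newcommand{\arrinf}{\Rightarrow^{\mathsf{inf}}}
\newcommand{\at}{\mathbin{{\scriptstyle @}}}
\newcommand{\quo}[1]{\ulcorner #1\urcorner}
\newcommand{\iA}{\mathsf{A}}
\newcommand{\iD}{\mathsf{D}}
\newcommand{\iS}{\mathsf{S}}
\newcommand{\iM}{\mathsf{M}}
\newcommand{\iR}{\mathsf{R}}
\newcommand{\iT}{\mathsf{T}}
\newcommand{\iI}{\mathsf{I}}

\title{Infinitary Quotient Inductive-Inductive Types\\ by a Logical Relation}
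\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quotient inductive-inductive types (QIITs) can be specified by contexts in a
small type theory, the theory of signatures. Kov\'acs and Kaposi showed that the
syntax of this theory suffices to construct all large and infinitary QIITs, with
elimination into every higher universe. Their term model commutes with
substitution only up to coherent isomorphism, and it rests on a model of
signatures in finite limit categories with families and split isofibrations. We
prove the same theorem from the same assumption, without that model and without
coherence conditions. We define a logical relation between algebras and
substitutions, and show that every substitution is related to some algebra. In
an algebra related to the identity substitution, evaluation of terms is
bijective. This property alone implies both initiality and induction.
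\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and complete proof that large and
infinitary quotient inductive-inductive types (QIITs) can be built from the
syntax of their signatures. A QIIT is generated by a list of sorts, operations
and equations, each of which may refer to the earlier ones. Unordered trees,
branching over a possibly infinite set $E$, are a typical example.
\begin{alignat*}{2}
  & \mi{Tree} && : \Set\\
  & \mi{leaf} && : \mi{Tree}\\
  & \mi{node} && : (E \ra \mi{Tree}) \ra \mi{Tree}\\
  & \mi{perm} && : (\pi : E \simeq E)(f : E \ra \mi{Tree}) \ra
                   \mi{node}\,f = \mi{node}\,(f \circ \pi)
\end{alignat*}
Such a list is a context $\Omega$ in the \emph{theory of signatures} (ToS). The
main theorem of Kov\'acs and Kaposi \cite[Theorem 4]{kk} assumes the syntax of
ToS, and builds from it an algebra for each $\Omega$. If the external sets of
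$\Omega$, such as $E$, are in $\Set_j$, then this algebra has sorts in
$\Set_{j+1}$, and it is initial and supports induction at every level
$k \geq j+1$.

In the example, $\mi{Tree}$ is to be interpreted as the set of terms of type
$\mi{Tree}$ in context $\Omega$. In general one assigns a $\Gamma$-algebra
$T\,\nu$ to each substitution $\nu$ from $\Omega$ to $\Gamma$, and then takes
$T\,\id$. For finitary signatures, $T$ commutes strictly with substitution
\cite{kka}. For infinitary ones it does not: the set of terms of type
$E \ra \mi{Tree}$ is only isomorphic to the set of functions from $E$ to terms
of type $\mi{Tree}$. Equations which are assumptions of constructors cause the
same problem.

The proof in \cite{kk}, which is revisited in \cite[Chapter 5]{thesis}, makes
$T$ commute with substitution up to isomorphism of algebras. It then has to
transport along these isomorphisms, and to check that the transports are
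coherent. The transports are supplied by a large model of ToS, whose contexts
are finite limit categories with families and whose types are split
isofibrations.

We observe that $T$ need not be shown to commute with substitution in any sense.
Our proof has three steps.
\begin{enumerate}
  \item \textbf{A logical relation.} We say when an algebra is related to a
  substitution out of $\Omega$. The definition is almost that of a homomorphism,
  and like that definition it is strictly stable under substitution.
  \item \textbf{Totality.} We choose a related algebra for each substitution.
  The choice for a type is made over \emph{every} related algebra of its
  context, so two choices never have to be compared. This takes seven clauses.
  \item \textbf{Elimination.} In an algebra related to $\id$, each element is
  the value of exactly one term. Hence there is only one possible homomorphism
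  or section: take the term, and evaluate it in the target. Here we adapt the
  eliminator of \cite{kka}.
\end{enumerate}
We never compose homomorphisms, form limits of algebras, or transport structure
along an isomorphism of algebras. Nor do we use the equivalence of initiality
and induction. We take the definitions and the assumption on syntax from
\cite{kk}, but none of its results.

\subsection{Outline of the Paper}

Sections \ref{sec:meta} and \ref{sec:sig} fix the metatheory and the signatures.
Section \ref{sec:sem} recalls the notions which occur in the statement of the
theorem. The proof is Section \ref{sec:term}, which ends with the main result,
Theorem \ref{thm:main}. Sections \ref{sec:related} and \ref{sec:conclusion}
contain related work and conclusions.

\section{Metatheory}
\label{sec:meta}

As in \cite{kk}, we work in extensional type theory with predicative universes
$\Set_i$, dependent functions $(x : X) \ra Y$, dependent pairs
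$(x : X) \times Y$, and a unit type $\top$ with element $\unit$. Braces mark
implicit arguments. We have function extensionality and uniqueness of identity
proofs (UIP), and equality reflection lets us use proved equations silently in
type checking. Existence is expressed by pair types. Universe levels are
quantified externally.

A \emph{proposition} is a type whose elements are all equal. An element of
$X \simeq Y$ is a \emph{bijection}, that is, a function $f : X \ra Y$ with a
two-sided inverse $f^{-1}$.

Universes are cumulative \cite{timany}. Subtyping $X \leq Y$ is a preorder in
which $\Set_i \leq \Set_k$ for $i \leq k$, pair types are covariant in both
components, and function types are covariant in the codomain. If $X \leq Y$,
then elements of $X$ are elements of $Y$. The proposition $\Subtype\,X\,Y$ has
an element when $X \leq Y$, and from any element of it we may conclude
$X \leq Y$. We need $\Subtype$ only in Lemma \ref{lem:cumul}.

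\section{QIIT Signatures}
\label{sec:sig}

We fix a level $j$ for the rest of the paper. The letter $E$ ranges over
$\Set_j$.

\begin{definition}[Theory of signatures \cite{kk}]\label{def:tos}
A model of ToS is a category with families (CwF) \cite{dybjer} with additional
structure. The CwF has sorts $\Con$, $\Sub\,\Gamma\,\Delta$, $\Ty\,\Gamma$ and
$\Tm\,\Gamma\,A$. Its operations are $\id$, $\sigma\circ\delta$, $A[\sigma]$,
$t[\sigma]$, the empty context $\emptycon$ with
$\epsilon : \Sub\,\Gamma\,\emptycon$, and context extension $\Gamma\ext A$ with
pairing $(\sigma,t)$ and projections $\p$ and $\q$. The additional formers are
\begin{alignat*}{2}
  & \U     && : \Ty\,\Gamma\\
  & \El    && : \Tm\,\Gamma\,\U \ra \Ty\,\Gamma\\
  & \Pi    && : (a : \Tm\,\Gamma\,\U) \ra \Ty\,(\Gamma\ext\El\,a) \ra \Ty\,\Gamma\\
  & \Pie   && : (E : \Set_j) \ra (E \ra \Ty\,\Gamma) \ra \Ty\,\Gamma\\
  & \Piinf && : (E : \Set_j) \ra (E \ra \Tm\,\Gamma\,\U) \ra \Tm\,\Gamma\,\U\\
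  & \Id    && : (a : \Tm\,\Gamma\,\U) \ra \Tm\,\Gamma\,(\El\,a) \ra
                \Tm\,\Gamma\,(\El\,a) \ra \Tm\,\Gamma\,\U\\
  & \Refl  && : (t : \Tm\,\Gamma\,(\El\,a)) \ra \Tm\,\Gamma\,(\El\,(\Id\,a\,t\,t))
\end{alignat*}
together with three pairs of maps:
\begin{alignat*}{4}
  & \app && : \Tm\,\Gamma\,(\Pi\,a\,B)
    && \rightleftarrows \Tm\,(\Gamma\ext\El\,a)\,B && : \lam\\
  & \appe && : \Tm\,\Gamma\,(\Pie\,E\,B)
    && \rightleftarrows ((x : E) \ra \Tm\,\Gamma\,(B\,x)) && : \lame\\
  & \appinf && : \Tm\,\Gamma\,(\El\,(\Piinf\,E\,b))
    && \rightleftarrows ((x : E) \ra \Tm\,\Gamma\,(\El\,(b\,x))) && : \laminf
\end{alignat*}
Write $\sigma^\uparrow := (\sigma\circ\p,\q)$. The equations fall into three
groups.
\begin{enumerate}
  \item[(a)] \textbf{CwF laws.} These are the category laws, $A[\id] = A$ and
  $A[\sigma\circ\delta] = A[\sigma][\delta]$, the same two laws for terms,
  uniqueness of $\epsilon$, and $\p\circ(\sigma,t) = \sigma$,
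  $\q[\sigma,t] = t$, $(\p\circ\sigma,\q[\sigma]) = \sigma$.
  \item[(b)] \textbf{Substitution laws.} Substitution commutes with each
  additional former, with $\sigma^\uparrow$ used under a binder. For types, this
  means
  \begin{align*}
    \U[\sigma] &= \U &
    (\Pi\,a\,B)[\sigma] &= \Pi\,(a[\sigma])\,(B[\sigma^\uparrow])\\
    (\El\,a)[\sigma] &= \El\,(a[\sigma]) &
    (\Pie\,E\,B)[\sigma] &= \Pie\,E\,(\lambda x.\,(B\,x)[\sigma]).
  \end{align*}
  We leave out the law for $\app$, which follows from (c) and the law for
  $\lam$.
  \item[(c)] \textbf{Remaining laws.} The maps in each of the three pairs are
  mutually inverse. The type $\Tm\,\Gamma\,(\El\,(\Id\,a\,t\,u))$ is a
  proposition, and if it has an element then $t = u$.
\end{enumerate}
\end{definition}

A \emph{displayed model} over a model consists of a motive for each sort and a
method for each operation, such that the methods respect the equations. A
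\emph{section} of it is a dependent function into each motive, which computes on
each operation by the corresponding method.

\medskip
\textbf{Assumption} \cite[Section 6.1]{kk}. There is a model $\syn_j$ with sorts
in $\Set_{j+1}$, such that for every $k \geq j+1$, every displayed model over
$\syn_j$ with motives in $\Set_k$ has a section.

\medskip
From now on, contexts, substitutions, types and terms are those of $\syn_j$, and
a \emph{signature} is a context. To argue \emph{by induction} is to use the
assumption, and we write methods as recursive clauses. Equations of a sort whose
motive is a proposition are respected automatically. There are no equations
between contexts. So if the motives for substitutions and terms are
propositions, only the \emph{six type equations} remain: two in (a) and four in
(b).

\emph{Notation.} By default $\sigma : \Sub\,\Gamma\,\Delta$. Each substitution
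into $\Gamma\ext A$ is uniquely of the form $(\nu,t)$, and we match on this
pattern. We write $\Rightarrow$ and $\arrinf$ for non-dependent $\Pi$ and
$\Piinf$, and set $t \at u := (\app\,t)[\id,u]$. The laws give
\begin{equation}\label{eq:app}
  \sigma^\uparrow\circ(\nu,u) = (\sigma\circ\nu,u), \qquad
  t[\nu] \at u = (\app\,t)[\nu,u].
\end{equation}

\begin{example}\label{ex:tree}
With named variables, the signature of unordered trees is
\begin{align*}
  \emptycon &\ext (\mi{Tree} : \U) \ext (\mi{leaf} : \El\,\mi{Tree})
    \ext (\mi{node} : (E \arrinf \mi{Tree}) \Rightarrow \El\,\mi{Tree})\\
  &\ext (\mi{perm} : \Pie\,(E \simeq E)\,(\lambda\pi.\,
     \Pi\,(f : E \arrinf \mi{Tree})\,
     (\El\,(\Id\,\mi{Tree}\,(\mi{node}\at f)\,(\mi{node}\at f_\pi))))),
\end{align*}
where $f_\pi$ abbreviates $\laminf\,(\lambda x.\,\appinf\,f\,(\pi\,x))$.
\end{example}

\section{Semantics}
\label{sec:sem}

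To state the theorem we need algebras ($\iA$), displayed algebras ($\iD$),
sections ($\iS$) and homomorphisms ($\iM$). They are the $\Con$, $\Ty$, $\Tm$
and $\Sub$ components of the model in \cite[Section 4]{kk}. We define them
directly by induction, for a given level $k \geq j+1$.

\subsection{Common Clauses}

These four interpretations, and the relation $\iR$ of Section \ref{sec:rel},
have the shape
\[
  \Gamma^\star : \Set \qquad
  A^\star : \Gamma^\star \ra \Set \qquad
  \sigma^\star : \Gamma^\star \ra \Delta^\star \qquad
  t^\star : (h : \Gamma^\star) \ra A^\star\,h,
\]
except that $\Gamma^\star$ and $A^\star\,h$ may take further \emph{indices}.
These come from earlier interpretations, such as $\gamma : \Gamma^\iA$, or from
the syntax, such as $\nu : \Sub\,\Omega\,\Gamma$. An index for $\Gamma\ext A$ is
a pair of an index for $\Gamma$ and one for $A$. With indices suppressed, all
five interpret the CwF operations as follows.
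\begin{equation}\label{eq:cwf}
\begin{aligned}
  \emptycon^\star &:= \top &
  (\Gamma\ext A)^\star &:= (h : \Gamma^\star)\times A^\star\,h\\
  \id^\star\,h &:= h &
  (\sigma\circ\delta)^\star\,h &:= \sigma^\star\,(\delta^\star\,h)\\
  (A[\sigma])^\star\,h &:= A^\star\,(\sigma^\star\,h)\qquad &
  (t[\sigma])^\star\,h &:= t^\star\,(\sigma^\star\,h)\\
  \epsilon^\star\,h &:= \unit &
  (\sigma,t)^\star\,h &:= (\sigma^\star\,h,\,t^\star\,h)\\
  \p^\star\,(h,e) &:= h &
  \q^\star\,(h,e) &:= e
\end{aligned}
\end{equation}
They also share the following clauses, which are mutually inverse.
\begin{equation}\label{eq:ext}
  (\appe\,t\,x)^\star\,h := t^\star\,h\,x \qquad\qquad
  (\lame\,f)^\star\,h := \lambda x.\,(f\,x)^\star\,h
\end{equation}

The \emph{values} of a type or term $z$ at $h$ are $z^\star\,h$ and its
counterparts at the indices of $h$, such as $z^\iA\,\gamma$ and $z[\nu]$. If $z$
is under a binder, they are $z^\star\,(h,\blank)$, $z^\iA\,(\gamma,\blank)$,
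$z[\nu^\uparrow]$, and so on. The clause for an additional former $F$ is
\emph{pointwise} if it computes $(F\,z_1\dots z_n)^\star\,h$ from nothing but
the external arguments and the values of the other arguments at $h$. All our
clauses for the formers in (b) will visibly have this form.

\begin{lemma}\label{lem:common}
The clauses \eqref{eq:cwf} respect the laws (a), and pointwise clauses respect
the laws (b).
\end{lemma}
\begin{proof}
The suppressed indices on the two sides of a law agree, since the syntax and the
earlier interpretations satisfy that law. Each law in (a) unfolds to $\beta$ and
$\eta$ rules for functions, pairs and $\top$. For (b), the values of $z[\sigma]$
at $h$ are those of $z$ at $\sigma^\star\,h$. The same holds for
$z[\sigma^\uparrow]$ under a binder, because
$(\sigma^\uparrow)^\star\,(h,e) = (\sigma^\star\,h,e)$. So the two sides unfold
to the same expression in the same values.
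\end{proof}

Thus only group (c) has to be checked for each interpretation.

\subsection{Algebras and Displayed Algebras}

\begin{definition}[Algebras and displayed algebras]
The interpretation $\iA$ has no indices, with $\Gamma^\iA$ and $A^\iA\,\gamma$
in $\Set_{k+1}$. The interpretation $\iD$ is indexed over it:
\begin{align*}
  \Gamma^\iD &: \Gamma^\iA \ra \Set_{k+1} &
  \sigma^\iD &: \Gamma^\iD\,\gamma \ra \Delta^\iD\,(\sigma^\iA\,\gamma)\\
  A^\iD &: \Gamma^\iD\,\gamma \ra A^\iA\,\gamma \ra \Set_{k+1} &
  t^\iD &: (\gamma' : \Gamma^\iD\,\gamma) \ra A^\iD\,\gamma'\,(t^\iA\,\gamma).
\end{align*}
The clauses are
\begin{alignat*}{2}
  & \U^\iA\,\gamma && := \Set_k\\
  & (\El\,a)^\iA\,\gamma && := a^\iA\,\gamma\\
  & (\Pi\,a\,B)^\iA\,\gamma && := (x : a^\iA\,\gamma) \ra B^\iA\,(\gamma,x)\\
  & (\Pie\,E\,B)^\iA\,\gamma && := (x : E) \ra (B\,x)^\iA\,\gamma\\
  & (\Piinf\,E\,b)^\iA\,\gamma && := (x : E) \ra (b\,x)^\iA\,\gamma\\
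  & (\Id\,a\,t\,u)^\iA\,\gamma && := (t^\iA\,\gamma = u^\iA\,\gamma)\\[0.6em]
  & \U^\iD\,\gamma'\,X && := X \ra \Set_k\\
  & (\El\,a)^\iD\,\gamma'\,x && := a^\iD\,\gamma'\,x\\
  & (\Pi\,a\,B)^\iD\,\gamma'\,f && := \{x : a^\iA\,\gamma\}(y : a^\iD\,\gamma'\,x)
      \ra B^\iD\,(\gamma',y)\,(f\,x)\\
  & (\Pie\,E\,B)^\iD\,\gamma'\,f && := (x : E) \ra (B\,x)^\iD\,\gamma'\,(f\,x)\\
  & (\Piinf\,E\,b)^\iD\,\gamma'\,f && := (x : E) \ra (b\,x)^\iD\,\gamma'\,(f\,x)\\
  & (\Id\,a\,t\,u)^\iD\,\gamma'\,e && := (t^\iD\,\gamma' = u^\iD\,\gamma').
\end{alignat*}
The last line is well-typed by $e : t^\iA\,\gamma = u^\iA\,\gamma$. In both
interpretations, $(\app\,t)^\star\,(h,e) := t^\star\,h\,e$ and
$(\lam\,t)^\star\,h := \lambda e.\,t^\star\,(h,e)$, the clauses for $\appinf$
and $\laminf$ are as in \eqref{eq:ext}, and $\Refl$ is interpreted by $\refl$.
The laws (c) hold by $\beta$, $\eta$, UIP and function extensionality.
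\end{definition}

\subsection{Sections and Homomorphisms}

\begin{definition}[Sections]\label{def:sections}
The interpretation $\iS$ has the types
\begin{alignat*}{2}
  & \Gamma^\iS && : (\gamma : \Gamma^\iA) \ra \Gamma^\iD\,\gamma \ra \Set_k\\
  & A^\iS && : \Gamma^\iS\,\gamma\,\gamma' \ra (\alpha : A^\iA\,\gamma) \ra
      A^\iD\,\gamma'\,\alpha \ra \Set_k\\
  & \sigma^\iS && : \Gamma^\iS\,\gamma\,\gamma' \ra
      \Delta^\iS\,(\sigma^\iA\,\gamma)\,(\sigma^\iD\,\gamma')\\
  & t^\iS && : (h : \Gamma^\iS\,\gamma\,\gamma') \ra
      A^\iS\,h\,(t^\iA\,\gamma)\,(t^\iD\,\gamma')
\end{alignat*}
and the clauses
\begin{alignat*}{2}
  & \U^\iS\,h\,X\,Y && := (x : X) \ra Y\,x\\
  & (\El\,a)^\iS\,h\,x\,y && := (a^\iS\,h\,x = y)\\
  & (\Pi\,a\,B)^\iS\,h\,f\,g && := (x : a^\iA\,\gamma) \ra
      B^\iS\,(h,\refl)\,(f\,x)\,(g\,(a^\iS\,h\,x))\\
  & (\Pie\,E\,B)^\iS\,h\,f\,g && := (x : E) \ra (B\,x)^\iS\,h\,(f\,x)\,(g\,x)\\
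  & (\Piinf\,E\,b)^\iS\,h\,f && := \lambda x.\,(b\,x)^\iS\,h\,(f\,x)\\
  & (\lam\,t)^\iS\,h && := \lambda x.\,t^\iS\,(h,\refl)\\
  & (\app\,t)^\iS\,(h,e) && := t^\iS\,h\,x
      \qquad\text{where } e : a^\iS\,h\,x = y.
\end{alignat*}
Here $(h,\refl)$ has indices $(\gamma,x)$ and $(\gamma',a^\iS\,h\,x)$. In the
last line, reflecting $e$ identifies $(h,e)$ with $(h,\refl)$, so the clause is
well-typed and inverse to the one for $\lam$. The function
$(\Id\,a\,t\,u)^\iS\,h$ takes a proof of $t^\iA\,\gamma = u^\iA\,\gamma$ to the
proof of
\[
  t^\iD\,\gamma' = a^\iS\,h\,(t^\iA\,\gamma) = a^\iS\,h\,(u^\iA\,\gamma)
  = u^\iD\,\gamma'
\]
whose outer steps are $t^\iS\,h$ and $u^\iS\,h$.

A term of an $\El$ type is interpreted by a proof of an equation. For $\appinf$
and $\laminf$ we pass between an equation of functions and its pointwise form,
and for $\Refl$ we use UIP. The remaining laws in (c) equate terms of $\El$
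types, so they hold by UIP.
\end{definition}

\begin{definition}[Homomorphisms]\label{def:hom}
The interpretation $\iM$ is the non-dependent reading of Definition
\ref{def:sections}. Replace $\Gamma^\iD\,\gamma$, $A^\iD\,\gamma'\,\alpha$,
$\sigma^\iD$ and $t^\iD$ by $\Gamma^\iA$, $A^\iA\,\gamma'$, $\sigma^\iA$ and
$t^\iA$, and put $\U^\iM\,h\,X\,Y := X \ra Y$. The other clauses and their
justifications stay the same.
\end{definition}

\begin{definition}[Initiality and induction]
An algebra $\omega : \Omega^\iA$ is \emph{initial at level $k$} if
$\Omega^\iM\,\omega\,\omega'$ has exactly one element for each
$\omega' : \Omega^\iA$. It is \emph{inductive at level $k$} if
$\Omega^\iS\,\omega\,\omega'$ has an element for each
$\omega' : \Omega^\iD\,\omega$.
\end{definition}

\section{Term Models of QIITs}
\label{sec:term}

Fix a signature $\Omega$. The following property is all that the proof of
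initiality will know about the algebra we construct.

\begin{definition}[Term algebra]\label{def:termalg}
We call $\omega : \Omega^\iA$ a \emph{term algebra} if for every
$a : \Tm\,\Omega\,\U$ the evaluation map
\[
  \lambda t.\,t^\iA\,\omega \;:\; \Tm\,\Omega\,(\El\,a) \ra a^\iA\,\omega
\]
is a bijection.
\end{definition}

In Sections \ref{sec:rel} and \ref{sec:total}, algebras are at level $j+1$.

\subsection{Relating Algebras to Substitutions}
\label{sec:rel}

We repeat the definition of homomorphism, with a substitution
$\nu : \Sub\,\Omega\,\Gamma$ in place of the target algebra and with bijections
in place of functions.

\begin{definition}[Logical relation]\label{def:rel}
The interpretation $\iR$ has the types
\begin{alignat*}{2}
  & \Gamma^\iR && : \Gamma^\iA \ra \Sub\,\Omega\,\Gamma \ra \Set_{j+1}\\
  & A^\iR && : \Gamma^\iR\,\gamma\,\nu \ra A^\iA\,\gamma \ra
      \Tm\,\Omega\,(A[\nu]) \ra \Set_{j+1}\\
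  & \sigma^\iR && : \Gamma^\iR\,\gamma\,\nu \ra
      \Delta^\iR\,(\sigma^\iA\,\gamma)\,(\sigma\circ\nu)\\
  & t^\iR && : (r : \Gamma^\iR\,\gamma\,\nu) \ra A^\iR\,r\,(t^\iA\,\gamma)\,(t[\nu]).
\end{alignat*}
Besides \eqref{eq:cwf} and \eqref{eq:ext}, its clauses are
\begin{alignat*}{2}
  & \U^\iR\,r\,X\,a && := (X \simeq \Tm\,\Omega\,(\El\,a))\\
  & (\El\,a)^\iR\,r\,x\,u && := (a^\iR\,r\,x = u)\\
  & (\Pi\,a\,B)^\iR\,r\,f\,t && := (x : a^\iA\,\gamma) \ra
      B^\iR\,(r,\refl)\,(f\,x)\,(t \at (a^\iR\,r\,x))\\
  & (\Pie\,E\,B)^\iR\,r\,f\,t && := (x : E) \ra
      (B\,x)^\iR\,r\,(f\,x)\,(\appe\,t\,x)\\
  & (\Piinf\,E\,b)^\iR\,r\,f && := \laminf\,(\lambda x.\,(b\,x)^\iR\,r\,(f\,x))\\
  & (\lam\,t)^\iR\,r && := \lambda x.\,t^\iR\,(r,\refl)\\
  & (\app\,t)^\iR\,(r,e) && := t^\iR\,r\,x
      \qquad\text{where } e : a^\iR\,r\,x = u.
\end{alignat*}
Here $a^\iR\,r : a^\iA\,\gamma \simeq \Tm\,\Omega\,(\El\,(a[\nu]))$, and
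$(r,\refl)$ has indices $(\gamma,x)$ and $(\nu,a^\iR\,r\,x)$. By \eqref{eq:app}
and reflection of $e$, the last two clauses are well-typed and mutually inverse.
It remains to treat $\Piinf$ and $\Id$, which must be interpreted by bijections.

\emph{Infinitary functions.} The inverse of $(\Piinf\,E\,b)^\iR\,r$ sends $u$ to
$\lambda x.\,((b\,x)^\iR\,r)^{-1}\,(\appinf\,u\,x)$. Since $\appinf$ and
$\laminf$ are inverse, we also have
\[
  (\Piinf\,E\,b)^\iR\,r\,f = u \quad\text{if and only if}\quad
  (b\,x)^\iR\,r\,(f\,x) = \appinf\,u\,x \text{ for all } x.
\]
The two directions interpret $\appinf$ and $\laminf$, as these commute with
substitution by $\nu$.

\emph{Identity.} We need a bijection
\[
  (\Id\,a\,t\,u)^\iR\,r : (t^\iA\,\gamma = u^\iA\,\gamma) \simeq
  \Tm\,\Omega\,(\El\,(\Id\,(a[\nu])\,(t[\nu])\,(u[\nu]))).
\]
Both sides are propositions, so a logical equivalence suffices. By $\Refl$ and
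the last law in (c), the right side is equivalent to $t[\nu] = u[\nu]$. So is
the left side, because by $t^\iR\,r$ and $u^\iR\,r$ the bijection $a^\iR\,r$
sends $t^\iA\,\gamma$ to $t[\nu]$ and $u^\iA\,\gamma$ to $u[\nu]$. For $\Refl$
we need an equation between two elements of the right side, which holds since
that side is a proposition.

The remaining laws in (c) equate terms of $\El$ types, so they hold by UIP.
Lemma \ref{lem:common} gives (a) and (b).
\end{definition}

\subsection{Term Algebras}
\label{sec:total}

\begin{lemma}[Totality]\label{lem:total}
For all $\Gamma : \Con$ and $A : \Ty\,\Gamma$ there are functions
\begin{alignat*}{2}
  & \Gamma^\iT && : (\nu : \Sub\,\Omega\,\Gamma) \ra
      (\gamma : \Gamma^\iA) \times \Gamma^\iR\,\gamma\,\nu\\
  & A^\iT && : \{\gamma\}\{\nu\}(r : \Gamma^\iR\,\gamma\,\nu)
      (t : \Tm\,\Omega\,(A[\nu])) \ra
      (\alpha : A^\iA\,\gamma) \times A^\iR\,r\,\alpha\,t.
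\end{alignat*}
\end{lemma}
\begin{proof}
We use induction, with motive $\top$ for substitutions and terms. Let
$\unzip\,f := (\proj_1\circ f,\,\proj_2\circ f)$.
\begin{alignat*}{2}
  & \emptycon^\iT\,\nu && := (\unit,\unit)\\
  & (\Gamma\ext A)^\iT\,(\nu,t) && := ((\gamma,\alpha),(r,e))
      \quad\text{where } (\gamma,r) := \Gamma^\iT\,\nu
      \text{ and } (\alpha,e) := A^\iT\,r\,t\\
  & (A[\sigma])^\iT\,r\,t && := A^\iT\,(\sigma^\iR\,r)\,t\\
  & \U^\iT\,r\,a && := (\Tm\,\Omega\,(\El\,a),\ \text{the identity bijection})\\
  & (\El\,a)^\iT\,r\,t && := ((a^\iR\,r)^{-1}\,t,\ \refl)\\
  & (\Pi\,a\,B)^\iT\,r\,t && :=
      \unzip\,(\lambda x.\,B^\iT\,(r,\refl)\,(t \at (a^\iR\,r\,x)))\\
  & (\Pie\,E\,B)^\iT\,r\,t && := \unzip\,(\lambda x.\,(B\,x)^\iT\,r\,(\appe\,t\,x))
\end{alignat*}
We check the six type equations. The two in (a) follow from $\id^\iR\,r = r$ and
$(\sigma\circ\delta)^\iR\,r = \sigma^\iR\,(\delta^\iR\,r)$. In each of the four
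in (b), both sides unfold to the relevant clause with $\sigma^\iR\,r$ in place
of $r$. For $\Pi$ this uses
$(\sigma^\uparrow)^\iR\,(r,\refl) = (\sigma^\iR\,r,\refl)$, and the common
result is
\[
  \unzip\,(\lambda x.\,B^\iT\,(\sigma^\iR\,r,\refl)\,
     (t \at (a^\iR\,(\sigma^\iR\,r)\,x))). \qedhere
\]
\end{proof}

\emph{Remark.} The clause for $A[\sigma]$ is where \cite{kk} needs
isofibrations. If $\gamma$ is the algebra chosen for $\nu$, then
$\sigma^\iA\,\gamma$ need not be the algebra chosen for $\sigma\circ\nu$. It is
still related to $\sigma\circ\nu$, and $A^\iT$ asks for no more.

\begin{theorem}[Existence of term algebras]\label{thm:exist}
$\Omega$ has a term algebra at level $j+1$.
\end{theorem}
\begin{proof}
Let $(\omega,r) := \Omega^\iT\,\id$. For $a : \Tm\,\Omega\,\U$ we have a
bijection $a^\iR\,r : a^\iA\,\omega \simeq \Tm\,\Omega\,(\El\,a)$. For
$t : \Tm\,\Omega\,(\El\,a)$ we have
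$t^\iR\,r : a^\iR\,r\,(t^\iA\,\omega) = t$. Hence evaluation is the inverse of
$a^\iR\,r$.
\end{proof}

\begin{example}
For the signature of Example \ref{ex:tree}, the sort of $\omega$ computes to
$\Tm\,\Omega\,(\El\,\mi{Tree})$. Its operations compute to the variable
$\mi{leaf}$ and to $\lambda f.\,\mi{node} \at (\laminf\,f)$.
\end{example}

\subsection{Cumulativity of Algebras}

To speak of initiality at higher levels, we have to view $\omega$ as an algebra
at those levels. We write $\iA_k$ when the level matters. The induction below is
that of \cite[Section 6.4]{kk}.

\begin{lemma}\label{lem:cumul}
Let $j+1 \leq i \leq k$. Then $\Omega^{\iA_i} \leq \Omega^{\iA_k}$, and a term
algebra at level $i$ is a term algebra at level $k$.
\end{lemma}
\begin{proof}
We show by induction that $\Gamma^{\iA_i} \leq \Gamma^{\iA_k}$, and that for
$\gamma : \Gamma^{\iA_i}$,
\[
  A^{\iA_i}\,\gamma \leq A^{\iA_k}\,\gamma, \qquad
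  \sigma^{\iA_i}\,\gamma = \sigma^{\iA_k}\,\gamma, \qquad
  t^{\iA_i}\,\gamma = t^{\iA_k}\,\gamma.
\]
With $\leq$ expressed by $\Subtype$, all four motives are propositions. The case
$\emptycon$ is reflexivity, $\ext$ is covariance of pair types, and $\U$ is
$\Set_i \leq \Set_k$. For $\El\,a$ the two types are equal by the hypothesis for
$a$. For $\Pi\,a\,B$ the domains are equal for the same reason, so covariance in
the codomain applies, as it does for $\Pie$. For $A[\sigma]$, use the hypothesis
for $A$ at $\sigma^{\iA_i}\,\gamma$ and then the hypothesis for $\sigma$. The
clauses for substitutions and terms do not mention the level, so these cases
follow from the hypotheses by congruence and function extensionality.

By the statement for terms, neither $a^\iA\,\omega$ nor the evaluation map into
it changes when the level is raised.
\end{proof}

\subsection{Term Algebras Are Initial and Inductive}

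\begin{theorem}[Unique elimination]\label{thm:elim}
Let $\omega$ be a term algebra at level $k \geq j+1$. Then
$\Omega^\iS\,\omega\,\omega'$ has exactly one element for each
$\omega' : \Omega^\iD\,\omega$, and $\Omega^\iM\,\omega\,\omega'$ has exactly
one element for each $\omega' : \Omega^\iA$.
\end{theorem}
\begin{proof}
First let $\omega' : \Omega^\iD\,\omega$. For a substitution or term $z$ in
context $\Omega$, write
\[
  z_0 := z^\iA\,\omega, \qquad z_1 := z^\iD\,\omega'.
\]
Both operations take pairing to pairing, and $\at$, $\appe$ and $\appinf$ to
function application. For $a : \Tm\,\Omega\,\U$ and $x : a_0$, let $\quo{x}$ be
the unique $u : \Tm\,\Omega\,(\El\,a)$ with $u_0 = x$. A function on $a_0$ is
thus determined by its values at the elements $u_0$. In particular,
$\varphi_a\,x := (\quo{x})_1$ defines the \emph{unique}
$\varphi_a : (x : a_0) \ra a_1\,x$ such that
\begin{equation}\label{eq:phi}
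  \varphi_a\,u_0 = u_1 \quad\text{for all } u : \Tm\,\Omega\,(\El\,a).
\end{equation}

\emph{Existence.} We construct the following by induction, where $\nu$ ranges
over $\Sub\,\Omega\,\Gamma$.
\begin{alignat*}{2}
  & \Gamma^\iI\,\nu && : \Gamma^\iS\,\nu_0\,\nu_1\\
  & A^\iI\,\nu && : (t : \Tm\,\Omega\,(A[\nu])) \ra A^\iS\,(\Gamma^\iI\,\nu)\,t_0\,t_1\\
  & \sigma^\iI\,\nu && : \Delta^\iI\,(\sigma\circ\nu) = \sigma^\iS\,(\Gamma^\iI\,\nu)\\
  & t^\iI\,\nu && : A^\iI\,\nu\,(t[\nu]) = t^\iS\,(\Gamma^\iI\,\nu)
\end{alignat*}
Then $\Omega^\iI\,\id : \Omega^\iS\,\omega\,\omega'$ is the required section.
Abbreviate $h := \Gamma^\iI\,\nu$. The clauses for contexts and types are
\begin{alignat*}{2}
  & \emptycon^\iI\,\nu && := \unit\\
  & (\Gamma\ext A)^\iI\,(\nu,t) && := (h,\,A^\iI\,\nu\,t)\\
  & (A[\sigma])^\iI\,\nu\,t && := A^\iI\,(\sigma\circ\nu)\,t\\
  & \U^\iI\,\nu\,a && := \varphi_a\\
  & (\El\,a)^\iI\,\nu\,u && := \refl\\
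  & (\Pi\,a\,B)^\iI\,\nu\,t && := \lambda x.\,B^\iI\,(\nu,\quo{x})\,(t \at \quo{x})\\
  & (\Pie\,E\,B)^\iI\,\nu\,t && := \lambda x.\,(B\,x)^\iI\,\nu\,(\appe\,t\,x).
\end{alignat*}
The clause for $A[\sigma]$ is well-typed by $\sigma^\iI$. The hypothesis $a^\iI$
says that $\varphi_{a[\nu]} = a^\iS\,h$, so $a^\iS\,h\,u_0 = u_1$ by
\eqref{eq:phi}, as the clause for $\El$ requires. In the clause for $\Pi$, put
$u := \quo{x}$. The body has type $B^\iS\,(h,\refl)\,(t_0\,u_0)\,(t_1\,u_1)$,
which is the required one because $u_0 = x$ and $u_1 = a^\iS\,h\,x$.

The two type equations in (a) follow from the category laws. In each of the four
in (b), both sides unfold to the relevant clause with $\sigma\circ\nu$ in place
of $\nu$, using \eqref{eq:app} for $\Pi$. The motives for substitutions and
terms are propositions, and we now prove them for every former.
\begin{itemize}
  \item For $\id$, $\epsilon$, $\p$ and $\q$, the two sides agree by unfolding.
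  \item For $(\sigma,t)$, the two components of the claim are $\sigma^\iI\,\nu$
  and $t^\iI\,\nu$.
  \item For $\sigma\circ\delta$, use $\sigma^\iI\,(\delta\circ\nu)$ and then
  $\delta^\iI\,\nu$. For $t[\sigma]$, use $t^\iI\,(\sigma\circ\nu)$ and then
  $\sigma^\iI\,\nu$.
  \item Let $t : \Tm\,\Gamma\,(\Pi\,a\,B)$. The claim for $t$ at $\nu$ is an
  equation between functions. At the argument $u_0$ it reads
  \[
    B^\iI\,(\nu,u)\,(t[\nu] \at u) = t^\iS\,h\,u_0.
  \]
  By \eqref{eq:app}, this is the claim for $\app\,t$ at $(\nu,u)$. So the claims
  for $t$ and $\app\,t$ are equivalent. This settles $\app$, and also $\lam$,
  since $\app\,(\lam\,v) = v$.
  \item Likewise, the claim for $t : \Tm\,\Gamma\,(\Pie\,E\,B)$, at the argument
  $x$, is the claim for $\appe\,t\,x$. This settles $\appe$ and $\lame$.
  \item For $\Piinf\,E\,b$, it suffices that $(\Piinf\,E\,b)^\iS\,h$ satisfies
  \eqref{eq:phi}. Given $u$ and $x : E$, put $v := \appinf\,u\,x$. By the
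  hypothesis for $b\,x$,
  \[
    (\Piinf\,E\,b)^\iS\,h\,u_0\,x = (b\,x)^\iS\,h\,v_0
    = \varphi_{(b\,x)[\nu]}\,v_0 = v_1 = u_1\,x.
  \]
  \item For $\Id$, the claim equates two functions into an identity type. For
  $\Refl$, $\appinf$ and $\laminf$, it equates two proofs of an equation. All of
  these hold by UIP.
\end{itemize}

\emph{Uniqueness.} Let $s : \Omega^\iS\,\omega\,\omega'$. We show by induction
on $\Gamma$ and $A$ that
\[
  \nu^\iS\,s = \Gamma^\iI\,\nu \qquad\text{and}\qquad t^\iS\,s = A^\iI\,\nu\,t
\]
for all $\nu : \Sub\,\Omega\,\Gamma$ and $t : \Tm\,\Omega\,(A[\nu])$. The first
equation makes the second well-typed. The motives for substitutions and terms
are $\top$, so all motives are propositions.
\begin{itemize}
  \item The case $\emptycon$ is trivial, and $\El$ holds by UIP.
  \item For $\Gamma\ext A$, use $(\nu,t)^\iS\,s = (\nu^\iS\,s,\,t^\iS\,s)$. For
  $A[\sigma]$, use the hypothesis for $A$ at $\sigma\circ\nu$.
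  \item For $\U$, let $a : \Tm\,\Omega\,\U$. Each $u : \Tm\,\Omega\,(\El\,a)$
  gives $u^\iS\,s : a^\iS\,s\,u_0 = u_1$. So $a^\iS\,s$ satisfies \eqref{eq:phi}
  and equals $\varphi_a$.
  \item For $\Pi\,a\,B$, the hypothesis for $B$ gives, for every $u$,
  \[
    t^\iS\,s\,u_0 = (t \at u)^\iS\,s = B^\iI\,(\nu,u)\,(t \at u)
    = (\Pi\,a\,B)^\iI\,\nu\,t\,u_0.
  \]
  \item For $\Pie\,E\,B$, we have
  $t^\iS\,s\,x = (\appe\,t\,x)^\iS\,s = (B\,x)^\iI\,\nu\,(\appe\,t\,x)$ for
  every $x$.
\end{itemize}
Taking $\nu := \id$ gives $s = \Omega^\iI\,\id$.

\emph{Homomorphisms.} For $\omega' : \Omega^\iA$, put $z_1 := z^\iA\,\omega'$
and read $\iM$ for $\iS$ throughout. By Definition \ref{def:hom}, the only
change is that $\varphi_a$ now has type $a_0 \ra a_1$.
\end{proof}

\begin{theorem}[Initiality of term algebras]\label{thm:main}
For every level $j$, every signature $\Omega$ in $\syn_j$ has a term algebra at
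level $j+1$. Every such algebra is initial and inductive at each level
$k \geq j+1$.
\end{theorem}
\begin{proof}
A term algebra exists by Theorem \ref{thm:exist}. Any term algebra at level
$j+1$ is one at level $k$ by Lemma \ref{lem:cumul}, so Theorem \ref{thm:elim}
applies to it.
\end{proof}

\emph{Remark.} The theorem also covers the particular algebra $\omega$ built in
\cite[Section 6.3]{kk}. That construction interprets $a : \Tm\,\Omega\,\U$ at
$\id$ by a bijection $\Tm\,\Omega\,(\El\,a) \simeq a^\iA\,\omega$, and it
interprets $t : \Tm\,\Omega\,(\El\,a)$ by a proof that this bijection sends $t$
to $t^\iA\,\omega$. Together these are Definition \ref{def:termalg}.

\section{Related Work}
\label{sec:related}

Kaposi, Kov\'acs and Altenkirch \cite{kka} construct finitary QIITs from the
terms of a theory of signatures. The interpretations $\iA$, $\iD$, $\iS$ and
$\iM$ and the eliminator $\iI$ go back to that paper. The existence part of
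Theorem \ref{thm:elim} is this eliminator, as extended in \cite{kk}, restated so
that it depends only on Definition \ref{def:termalg}.

Theorem \ref{thm:main} is due to Kov\'acs and Kaposi \cite{kk}. Their proof,
also developed in Kov\'acs's thesis \cite{thesis}, is the only earlier one known
to us. It consists of the isofibration model, a term model whose substitutions
and terms are isomorphisms in that model, cumulativity, the eliminator, and the
derivation of initiality from induction by means of finite limits. We keep
cumulativity and the eliminator. Definition \ref{def:rel} and Lemma
\ref{lem:total} replace the first two parts, which are the technical bulk of
\cite{kk}. The last part, for which see also \cite{qiits}, is replaced by the
uniqueness argument in Theorem \ref{thm:elim}. The elements chosen for $\U$,
$\El$ and $\Pi$ in Lemma \ref{lem:total} follow the formulas of \cite{kk}. What
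is new is that they are chosen over an arbitrary related algebra.

The techniques behind this change are familiar in other settings. Definition
\ref{def:rel} is a logical relation in the style of gluing and sconing
\cite{gluing,sconing}. Relating types by equivalences is the idea of univalent
parametricity \cite{marriage}, and Trocq \cite{trocq} also considers relations
equipped only with a map in one direction. Lemma \ref{lem:total}, used at the
identity substitution, plays the role of unquoting in normalization by
evaluation \cite{nbe}. Definition \ref{def:termalg} is a dependently typed form
of the ``no junk, no confusion'' criterion of algebraic specification
\cite{meseguer}.

Almeida \cite{almeida} strictifies weak morphisms out of generalized algebraic
theories without sort equations. Lemma \ref{lem:total} is similar in spirit, as
it turns sets of terms into a strict algebra. Avrillon et al.\ \cite{twosorts}
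reduce generalized algebraic theories, and their initial models, to the
two-sorted case. Both works concern finitary operations.

Fiore, Pitts and Steenkamp \cite{fps} construct a class of infinitary quotient
inductive types from a weak choice principle, instead of from a syntax of
signatures. Some assumption is needed: by Lumsdaine and Shulman
\cite[Section 9]{ls}, inductive types and quotients alone do not yield all
infinitary QIITs.

\section{Conclusions and Further Work}
\label{sec:conclusion}

Infinitary constructors and recursive equations add little to the cost of the
term model construction. In each case one shows that a set of terms is in
bijection with its intended meaning, and a logical relation carries these
bijections through the syntax.

The finite limit structure on categories of algebras is a separate result of
\cite{kk}, which we have neither used nor reproved. As in that paper, the syntax
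of signatures is assumed, and the constructed sorts lie one level above the
external sets. Our proof has not been mechanized. It relies heavily on UIP, and
it would be interesting to know how much of it carries over to higher
inductive-inductive types.

\end{document}
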